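\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\TT}{\mathbb{T}}
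\newcommand{\Qp}{\QQ_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\wB}{\mathrm{wB}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\newcommand{\cyc}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{On the deformability of modular abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Loeffler and Zerbes on the Birch--Swinnerton-Dyer conjecture for a modular abelian surface $A/\QQ$ assumes that $A$ is ``deformable'' at an ordinary prime $p$, which requires the $\GSp_4$ eigenvariety to be smooth at the point attached to $A$. They conjecture that this holds for all $p$. We show that it fails whenever the Frobenius polynomial at $p$ has repeated roots, and deduce that almost every modular genus $2$ Jacobian is a counterexample to the conjecture. Under a residual irreducibility hypothesis we identify the completed local ring of the eigenvariety with a Galois deformation ring. It is a complete intersection if the roots are distinct, and Cohen--Macaulay of type $3$ otherwise. We also give an infinite class of non-generic surfaces for which deformability can be decided at every odd ordinary prime: it holds for a set of primes of density $5/6$.
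\end{abstract}

\maketitle

\section{Introduction}

\subsection{Abelian surfaces}
The Birch--Swinnerton-Dyer conjecture predicts that an abelian surface $A/\QQ$ with $L(A,1)\ne 0$ has finitely many rational points. Loeffler and Zerbes \cite[Theorem A]{LZ} prove this for modular $A$ under a list of hypotheses, by specialising a $p$-adic family of Euler systems to the non-cohomological weight in which $A$ appears. The least accessible of these hypotheses is geometric. Let $p$ be a prime of good ordinary reduction, and let $\alpha,\beta$ be the unit roots of the Frobenius polynomial at $p$. These data define a point $P$ of the $\GSp_4$ eigenvariety $\cE$. One says that $A$ is \emph{deformable} at $p$ if $\cE$ is smooth at $P$ and the weight map has non-zero differential there. It is conjectured in \cite[Remark 1.1.1]{LZ} that this holds for all $p$, in particular when $\End_{\overline\QQ}(A)=\ZZ$. In this paper we show that it does not.

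\begin{ltheorem}\label{thm:singular}
Let $A/\QQ$ be a modular abelian surface, and $p$ an odd prime of good ordinary reduction such that $V_p(A)$ is absolutely irreducible. If $\alpha=\beta$, then $\cE$ is singular at $P$, and so is the preimage in $\cE$ of every curve through the weight of $P$. In particular, $A$ is not deformable at $p$.
\end{ltheorem}

Such primes are rare for a given surface, but almost every surface has some. We order the polynomials $f\in\ZZ[x]$ of degree at most $6$ by the largest absolute value of a coefficient, and write $A_f$ for the Jacobian of $y^2=f(x)$.

\begin{ltheorem}\label{thm:density}
Let $n\ge1$. For a set of $f$ of density one, $\End_{\overline\QQ}(A_f)=\ZZ$, and there are at least $n$ primes $p\ge 11$ such that
\begin{enumerate}
\item $A_f$ has good ordinary reduction at $p$, with $\alpha=\beta$;
\item the image of Galois acting on $A_f[p]$ is $\GSp_4(\FF_p)$.
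\end{enumerate}
If $A_f$ is modular, it is deformable at none of these primes.
\end{ltheorem}

A positive proportion of the $A_f$ are modular, by Boxer, Calegari, Gee and Pilloni \cite[Theorem A]{BCGP}. So the conjecture fails for almost all of the modular ones.

\subsection{The local ring of the eigenvariety}
Our next result describes the singularity. Let $T$ be the completed local ring of $\cE$ at $P$, and let $\fg$ be the $10$-dimensional adjoint representation attached to $V_p(A)$. In \S\ref{sect:def} we define a ring $R$ classifying ordinary deformations, and, when $\alpha\ne\beta$, a dual Selmer group $H^1_{\wB}(\QQ,\fg(1))$.

\begin{ltheorem}\label{thm:RT}
Let $A/\QQ$ be a modular abelian surface, and $p\ge11$ a prime of good ordinary reduction such that $A[p]$ is absolutely irreducible over $\QQ(\zeta_p)$. Then $R\cong T$. Moreover:
\begin{enumerate}
\item If $\alpha\ne\beta$, then $T$ is a complete intersection, and it is regular if and only if $H^1_{\wB}(\QQ,\fg(1))=0$.
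\item If $\alpha=\beta$, then $T$ is Cohen--Macaulay of type exactly $3$, and so is not Gorenstein. Its tangent space has dimension at least $5$, and its degree over weight space is at least $4$.
\end{enumerate}
If also $\Hf(\QQ,\fg)=0$, then $A$ is deformable at $p$ if and only if $\alpha\ne\beta$ and $H^1_{\wB}(\QQ,\fg(1))=0$.
\end{ltheorem}

Under these hypotheses, this proves the equivalence anticipated in \cite[Remark A.2.2]{LZ}. For one class of surfaces the dual Selmer group can be computed, and we obtain a complete answer.

\begin{ltheorem}\label{thm:cubic}
Let $E/\QQ$ be an elliptic curve without complex multiplication, $F$ a totally real non-Galois cubic field, and $A$ the kernel of the trace map $\Res_{F/\QQ}E\to E$. Let $p$ be an odd prime, unramified in $F$, at which $E$ has good ordinary reduction. Then $A$ is deformable at $p$ if and only if $p$ does not split completely in $F$.
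\end{ltheorem}

\begin{remark}
We comment on the scope of these results and on earlier work.
\begin{itemize}
\item We prove no new case of the Birch--Swinnerton-Dyer conjecture, and our results do not contradict the main theorem of \cite{LZ}, which needs only one suitable prime.

\item In \cite[\S6]{LZ} the expectation of deformability is restated more cautiously, with the proviso that it should hold at least when the roots are distinct. That version remains open for generic $A$. Theorems \ref{thm:singular} and \ref{thm:density} show that the proviso is necessary. When $\Hf(\QQ,\fg)=0$, Theorem \ref{thm:RT} shows that what remains is equivalent to a statement of Leopoldt type, about the localisation at $p$ of a generator of the line $\Hf(\QQ,\fg(1))$.

\item For distinct roots, closely related $R=T$ theorems are proved by patching in \cite[\S\S6--7]{BCGP}. The main new content of Theorem \ref{thm:RT} is the case $\alpha=\beta$, which is excluded there.

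\item The model for our results is the behaviour of the eigencurve at weight one points with scalar Frobenius, studied by Dimitrov--Ghate \cite{DG}, Betina--Dimitrov \cite{BD} and Betina--Dimitrov--Pozzi \cite{BDP}. In characteristic $p$, the link between scalar Frobenius and non-Gorenstein Hecke algebras goes back to Wiese \cite{Wiese}, and it has been explained through local deformation rings by Snowden \cite{Snowden} and Calegari--Geraghty \cite{CG}.
\end{itemize}
\end{remark}

\subsection{Outline of the argument}
When $\alpha=\beta$, the Hecke operators at $p$ act non-semisimply on classical forms of Iwahori level, whereas Frobenius acts semisimply on the cohomology of $A$. This produces a tangent vector to $\cE$ lying outside the tangent cone, and Theorem \ref{thm:singular} follows (\S\ref{sect:sing}).

In the same situation the ordinary flag is not unique. We replace it by the condition that a certain $2\times4$ matrix should have rank at most one, so that $R$ becomes a determinantal ring (\S\ref{sect:def}). Automorphy lifting theorems in regular weight show that $R$ has the expected dimension and that each of its components lies in $\cE$. This step follows the method of B\"ockle and Khare--Wintenberger. The Eagon--Northcott complex then gives the structure of $R$, and shows that it has no embedded components (\S\ref{sect:RT}).

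In Theorem \ref{thm:cubic} the obstruction class is the fundamental unit of a real quadratic field (\S\ref{sect:cubic}). Theorem \ref{thm:density} comes from the mass formula for Hermitian lattices, which shows that the probabilities of a repeated root at the various primes have divergent sum (\S\ref{sect:count}).

As in \cite{LZ}, we use the endoscopic classification for $\GSp_4$ due to Arthur and Gee--Ta\"ibi \cite{GT}. Its status is discussed in the introduction to \cite{BCGP}.

\section{Setup and notation}

\subsection{Galois representations}
Throughout, $p$ is odd, $L$ is a sufficiently large finite extension of $\Qp$ with ring of integers $\cO$, and $\cyc$ is the cyclotomic character. We write $G_\ell\supset I_\ell$ for decomposition and inertia groups. We fix a lift $u\in G_p$ of geometric Frobenius with $\cyc(u)=1$, and an element $\sigma\in I_p$ with $\cyc(\sigma)=1+p$.

Let $A$ be an abelian surface of conductor $N$ with good ordinary reduction at $p$, and let $S$ be the set of places dividing $Np\infty$. We put $V=H^1_{\text{\'et}}(A_{\overline\QQ},L)$, a symplectic representation of $G_{\QQ,S}$ with multiplier $\cyc^{-1}$, and we assume that $V$ is absolutely irreducible. By \emph{modular} we mean that there is a globally generic cuspidal representation $\pi$ of $\GSp_4$, of trivial nebentype and of weight $(r_1,r_2)=(-1,-1)$ in the notation of \cite{LZ}, whose local parameters agree with those of $V$ at all places.

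There is a unique unramified $G_p$-stable plane $W_0\subset V$, and it is Lagrangian. Since the Frobenius of an abelian variety over $\FF_p$ is semisimple,
\begin{equation}\label{eq:W0}
W_0=\psi_1\oplus\psi_2,
\end{equation}
where the $\psi_i$ are unramified, $\psi_1(u)=\alpha$ and $\psi_2(u)=\beta$. By the Weil bounds, no product $\psi_i\psi_j$ is trivial.

\subsection{The eigenvariety}
Let $\cE$ be the Boxer--Pilloni eigenvariety \cite{BP} of paramodular tame level $N$. Its Hecke algebra $\TT$ is generated by the spherical operators outside $S$ and the operators $U_{\Si}$, $U_{\Kl}$ at $p$. We use the coordinates $k_i=r_i+1$ on weight space, so that $P$ lies over the origin. We fix a small affinoid polydisc $U$ around the origin. We call $(k_1,k_2)\in U$ \emph{very regular} if the $k_i$ are integers divisible by $2(p-1)$, with $k_2$ and $k_1-k_2$ large. Such weights are Zariski-dense in $U$.

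We use the following results of \cite{BP}, recalled in \cite[Propositions 5.1.1 and 5.3.1]{LZ}. Their proofs do not involve smoothness.
\begin{enumerate}[(E1)]
\item The slope zero part $\cE_U$ of $\cE$ over $U$ is finite over $U$, and $\cO(\cE_U)$ is a quotient of $\TT\otimes\cO(U)$. Near $P$, this ring acts faithfully on a sum of overconvergent cohomology modules which are free over weight space.
\item The fibres of these modules at very regular weights are classical. Every generic cuspidal representation of very regular weight, trivial nebentype and conductor dividing $N$, which is Borel-ordinary at $p$, gives a point of $\cE_U$.
\item The generalised $P$-eigenspace in classical coherent $H^2$ at Iwahori level embeds in the fibre of these modules at the origin.
\end{enumerate}
The action of $\TT$ on the fibres in (E2) is semisimple. It follows that near $P$ the space $\cE$ is reduced of pure dimension $2$, and that its points of very regular weight are Zariski-dense.

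\subsection{Ordinary triples}
Let $B$ be an $L$-algebra. Consider a representation $\rho\colon G_{\QQ,S}\to\GSp_4(B)$ with multiplier $\cyc^{-1}$, and two characters $\chi_1,\chi_2\colon G_p\to B^\times$. Put $\chi_3=\cyc^{-1}\chi_2^{-1}$ and $\chi_4=\cyc^{-1}\chi_1^{-1}$.

\begin{definition}\label{def:triple}
The triple $(\rho,\chi_1,\chi_2)$ is \emph{ordinary} if the following conditions hold.
\begin{enumerate}[(a)]
\item The characteristic polynomial of $\rho(\sigma)$ is $\prod_i(X-\chi_i(\sigma))$, and $\chi_i(\sigma)-\chi_j(\sigma)$ is a unit for $i\le2<j$. Thus the kernel $W$ of $(\rho(\sigma)-\chi_1(\sigma))(\rho(\sigma)-\chi_2(\sigma))$ is a direct summand of rank $2$.
\item $W$ is isotropic and $G_p$-stable, and the trace of $G_p$ on $W$ is $\chi_1+\chi_2$.
\item For all $g,h\in G_p$, the $2\times2$ minors of the map
\[ \big(\rho(g)-\chi_2(g),\ \rho(h)-\chi_2(h)\big)\colon W\oplus W\to W \]
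are zero.
\end{enumerate}
\end{definition}

By a \emph{flag} for the triple we mean a full $G_p$-stable symplectic flag with graded pieces $\chi_1,\dots,\chi_4$, beginning with the subobject $\chi_1$.

\begin{lemma}\label{lem:flag}
Suppose that \textup{(a)} holds. If there is a flag, then \textup{(b)} and \textup{(c)} hold. The converse is true if $B$ is a field. It is also true if $B$ is local and some $\chi_1(g)-\chi_2(g)$ is a unit, and in this case the flag is unique.
\end{lemma}

\begin{proof}
The plane in a flag must be $W$, and its line contains the images of all the $\rho(h)-\chi_2(h)$ on $W$. This gives the first claim. Conversely, over a field, (c) says that these images lie in a common line. If $\chi_1(g)-\chi_2(g)$ is a unit, then $\rho(g)-\chi_2(g)$ has unit trace and zero determinant on $W$. Its image is then a summand of rank one, which by (c) contains all the other images. In both cases the line is $G_p$-stable with quotient $\chi_2$. It has character $\chi_1$ by (b), and we complete the flag by taking orthogonal complements.
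\end{proof}

\begin{proposition}\label{prop:overT}
There is an ordinary triple over $T$ deforming $(V,\psi_1,\psi_2)$, with
\begin{equation}\label{eq:chars}
\chi_1(u)=U_{\Si},\quad \chi_1\chi_2(u)=U_{\Kl},\quad
\chi_1(\sigma)=(1+p)^{(k_1+k_2)/2},\quad \chi_2(\sigma)=(1+p)^{(k_1-k_2)/2}.
\end{equation}
The ring $T$ is topologically generated by the traces of $\rho$ and the values of the $\chi_i$.
\end{proposition}

\begin{proof}
The Galois representations at very regular points interpolate to a pseudo-character. Since $V$ is absolutely irreducible, this is the trace of a representation on a neighbourhood of $P$. We twist it by $\cyc^{(k_1+k_2)/2}$ and call the result $\rho$. Comparing traces gives an isomorphism $\rho\cong\rho^\vee\otimes\cyc^{-1}$. It is unique up to scalars, and it is alternating because it is so at $P$.

The formulae \eqref{eq:chars} define characters near $P$. At each very regular point the resulting triple has a flag, by a theorem of Urban \cite{Urban}; see \cite[\S7.2]{LZ}. So the equations of Definition \ref{def:triple} hold on a Zariski-dense subset of a reduced space, and hence identically. Finally, the weights and the operators in $\TT$ can be recovered from \eqref{eq:chars} and the characteristic polynomials of Frobenius elements. The last claim therefore follows from (E1).
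\end{proof}

\section{Repeated roots}\label{sect:sing}

In this section we suppose that $\alpha=\beta$.

\subsection{A classical tangent vector}

\begin{lemma}\label{lem:vector}
There is an $L$-algebra homomorphism $v\colon T\to L[t]/(t^2)$ which sends the weights and the spherical Hecke operators into $L$, and sends $U_{\Si}$ to $\alpha+t$.
\end{lemma}

\begin{proof}
The representation $\pi_p$ is unramified and generic, so it is a full principal series, and its space of Iwahori invariants has dimension $8$. This space is generated by the spherical vector under Bernstein's commutative subalgebra, which is the ring of functions on the dual torus. That ring is free of rank $8$ over its Weyl invariants. Hence the Iwahori invariants are isomorphic, as a module, to the ring of functions on the scheme-theoretic fibre of the dual torus over the Satake class.

The stabiliser of $(\alpha,\alpha,p/\alpha,p/\alpha)$ in the Weyl group is generated by the reflection exchanging the first two coordinates $z_1,z_2$. So the generalised eigenspace at this point is
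\[ L[z_1,z_2]/(z_1+z_2-2\alpha,\ z_1z_2-\alpha^2)\cong L[t]/(t^2),\qquad z_1=\alpha+t, \]
with $U_{\Si}$ acting as $z_1$. By (E3), its tensor product with the new vector away from $p$ is a $\TT$-submodule of the fibre at the origin of the modules in (E1). The action of $T$ on this submodule is the required homomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:singular}}
Let $\fm$ be the maximal ideal of $T$. Choose a basis of the $T$-module $W$, and write
\[ \rho(u)|_W-\chi_1(u)=\begin{pmatrix}a&b\\c&d\end{pmatrix}. \]
By \eqref{eq:W0} the entries lie in $\fm$. By (b) and (c), the characteristic polynomial of $\rho(u)|_W$ is $(X-\chi_1(u))(X-\chi_2(u))$. Hence
\begin{equation}\label{eq:quadric}
ad-bc=0.
\end{equation}

The deformation $v\circ\rho$ has the same trace as $V$, by Lemma \ref{lem:vector} and the Chebotarev density theorem. Since $V$ is absolutely irreducible, it is the trivial deformation. Its submodule $W$ is the generalised eigenspace of $\sigma$ for the eigenvalue $1$, so it corresponds to $W_0\otimes L[t]/(t^2)$, on which $u$ acts as the scalar $\alpha$. On the other hand $v(\chi_1(u))=\alpha+t$. Therefore
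\[ v(a)=v(d)=-t,\qquad v(b)=v(c)=0. \]

The class of $ad-bc$ in $\Sym^2(\fm/\fm^2)$ is thus a quadratic form on the tangent space taking the value $1$ at $v$. By \eqref{eq:quadric} it maps to zero in $\fm^2/\fm^3$. For a regular local ring the map $\Sym^2(\fm/\fm^2)\to\fm^2/\fm^3$ is injective, so $T$ is not regular.

The same argument applies to any quotient of $T$ through which $v$ factors. This includes the completed local ring of the preimage of any curve through the origin. \qed

\section{Deformation spaces}\label{sect:def}

Let $R$ be the complete local $L$-algebra classifying ordinary triples which deform $(V,\psi_1,\psi_2)$ to Artin local $L$-algebras. No condition is imposed at the primes dividing $N$. By Proposition \ref{prop:overT} there is a surjection $R\to T$.

\subsection{Local conditions}
Let $\fg=\mathfrak{sp}(V)$, and let $\fp\subset\fg$ be the stabiliser of $W_0$. As a $G_p$-module, $\fp$ is an extension of $\End(W_0)$ by $(\Sym^2W_0)(1)$, and $\fg/\fp=(\Sym^2W_0^\vee)(-1)$. If $\alpha\ne\beta$, let $\fb\subset\fp$ be the stabiliser of the line $\psi_1$, and $\fn$ its nilradical.

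Let $\fq$ denote either $\fp$ or, when $\alpha\ne\beta$, $\fb$. Since no $\psi_i\psi_j$ is trivial, inspection of the graded pieces and local duality give
\begin{equation}\label{eq:vanish}
H^0(\Qp,\fg/\fq)=0,\qquad H^2(\Qp,\fq)=0,\qquad H^0(\Qp,(\fg/\fp)(1))=0.
\end{equation}

\begin{lemma}\label{lem:tame}
Let $\ell\ne p$. Then $H^2(\QQ_\ell,\fg)=0$, and every class in $H^1(\QQ_\ell,\fg)$ is unramified. The restriction to $I_\ell$ of the universal representation over $R$ is conjugate to $V\otimes_LR$.
\end{lemma}

\begin{proof}
The Weil--Deligne representation of $V$ is pure, so $H^0(\QQ_\ell,\fg(1))=0$. The first two claims follow from local duality and the Euler characteristic formula.

For the last claim we use induction along small extensions $B\to B/J$. Suppose that a deformation to $B$ is constant on $I_\ell$ modulo $J$. Modulo $J$, its value at Frobenius then differs from that of $V$ by a point of the centraliser of the image of $I_\ell$ in $\Sp(V)$. This centraliser is smooth, so the deformation modulo $J$ has a lift to $B$ which is constant on $I_\ell$. The two lifts differ by a class in $H^1(\QQ_\ell,\fg)\otimes J$, and this class is unramified.
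\end{proof}

\subsection{Presentations}
Let $R_{\fq}$ classify the symplectic deformations of $V$, with multiplier $\cyc^{-1}$, in which the isotropic flag defining $\fq$ lifts to a $G_p$-stable one. By \eqref{eq:vanish} such a lift is unique, and this local condition is formally smooth, with tangent space $H^1(\Qp,\fq)\subset H^1(\Qp,\fg)$. Let $r_{\fq}$ be the dimension of the dual Selmer group. For $\fq=\fb$ this group is
\[ H^1_{\wB}(\QQ,\fg(1))=\ker\Big(H^1(G_{\QQ,S},\fg(1))\to H^1(\Qp,(\fg/\fn)(1))\Big), \]
in the notation of \cite[Appendix A]{LZ}.

Complex conjugation has a $4$-dimensional fixed space on $\fg$. So the Greenberg--Wiles formula, with \eqref{eq:vanish} and Lemma \ref{lem:tame}, shows that the tangent space of $R_{\fq}$ has dimension $r_{\fq}+\dim\fq-4$. Since every local condition is unobstructed, the usual obstruction theory \cite{Bockle} bounds the number of relations by $r_{\fq}$. Writing $r$ for $r_{\fb}$ in the first case and $r_{\fp}$ in the second, we obtain
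\begin{equation}\label{eq:pres}
R_{\fb}=L[[t_1,\dots,t_{r+2}]]/(f_1,\dots,f_r),\qquad
R_{\fp}=L[[t_1,\dots,t_{r+3}]]/(f_1,\dots,f_r),
\end{equation}
where in each case the $f_i$ lie in the square of the maximal ideal. If $\alpha\ne\beta$, then $R=R_{\fb}$ by Lemma \ref{lem:flag}. To treat repeated roots we need the following lemma.

\begin{lemma}\label{lem:free}
Let $H$ be a unipotent algebraic group over $L$. Evaluation at $(u,\sigma)$ is a bijection from the set of continuous homomorphisms $G_p\to H(L)$ to $H(L)^2$.
\end{lemma}

\begin{proof}
For the additive group this is local class field theory. The general case follows by induction along a central series, since $H^2(\Qp,L)=0$.
\end{proof}

For a matrix $M$, let $I_2(M)$ be the ideal generated by its $2\times2$ minors.

\begin{proposition}\label{prop:det}
Suppose that $\alpha=\beta$, and put $r=r_{\fp}$. Let $Q$ be a power series ring over $L$ in $r+5$ variables. Then
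\[ R\cong Q/\big(I_2(M)+(f_1,\dots,f_r)\big), \]
where $M$ is a $2\times4$ matrix with entries in $\fm_Q$, and the $f_i$ lie in $\fm_Q^2$.
\end{proposition}

\begin{proof}
Write $\psi=\psi_1=\psi_2$. Over $R_{\fp}$, the representation $W\otimes\psi^{-1}$ deforms the trivial representation. Let $1+X$ and $1+Y$ be the matrices of $u$ and $\sigma$ on it. By Lemma \ref{lem:free}, a deformation $\chi_2$ of $\psi$ is the same as a pair of values $1+x$, $1+y$ of $\chi_2\psi^{-1}$ at $u$, $\sigma$. Condition (b) at $u$ and $\sigma$ then determines $\chi_1$. So $R$ is a quotient of
\begin{equation}\label{eq:model}
R_{\fp}[[x,y]]/I_2(X-x\mid Y-y).
\end{equation}
In view of \eqref{eq:pres}, it suffices to show that the remaining equations of Definition \ref{def:triple} hold in this ring. Condition (a) follows from (b) and (c), so only the trace identity and the minors for general $g,h$ are at issue.

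By Lemma \ref{lem:free}, we may check these over $D=L[[X,Y,x,y]]/I_2(X-x\mid Y-y)$, where the entries of $X$ and $Y$ are now indeterminates. After a linear change of variables, $D$ is a power series ring over the completed cone on $\mathbf P^1\times\mathbf P^3$, so it is a domain. Over its fraction field, the columns of $X-x$ and $Y-y$ span a line. This line is stable under the $D$-subalgebra $C\subset M_2(D)$ generated by $X$ and $Y$, and $C$ acts on the line and on its quotient through homomorphisms $C\to D$.

The subalgebra $C$ is closed, being a $D$-submodule of $M_2(D)$. Apply the existence part of Lemma \ref{lem:free} to the pro-unipotent group $1+(C\cap M_2(\fm_D))$, and the uniqueness part to $1+M_2(\fm_D)$. This shows that the image of $G_p$ lies in $C$. So the line is $G_p$-stable. The characters of the line and its quotient agree with $\chi_1$ and $\chi_2$ at $u$ and $\sigma$, and hence everywhere. The required identities follow.
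\end{proof}

\begin{corollary}\label{cor:CM}
Every irreducible component of $\Spec R$ has dimension at least $2$. Suppose that $\dim R=2$. If $\alpha\ne\beta$, then $R$ is a complete intersection of embedding dimension $r_{\fb}+2$. If $\alpha=\beta$, then $R$ is Cohen--Macaulay of type $3$ and embedding dimension $r_{\fp}+5$.
\end{corollary}

\begin{proof}
For $\alpha\ne\beta$ this is clear from \eqref{eq:pres}. Let $\alpha=\beta$. The minimal primes of $I_2(M)$ have height at most $3$ \cite{EN}, which gives the first claim. If $\dim R=2$, then $\dim Q/I_2(M)\le r+2$, so $I_2(M)$ has height exactly $3$. In this case the Eagon--Northcott complex
\[ 0\to Q^3\to Q^8\to Q^6\to Q \]
is a resolution of $Q/I_2(M)$ \cite{EN}. It is minimal, because the entries of $M$ lie in $\fm_Q$. Hence $Q/I_2(M)$ is Cohen--Macaulay of dimension $r+2$ and type $3$. The $f_i$ lower its dimension by $r$, so they form a regular sequence, and $R$ is Cohen--Macaulay of the same type. All the relations lie in $\fm_Q^2$, which gives the embedding dimension.
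\end{proof}

\subsection{A sufficient condition for deformability}
The second part of the next result is \cite[Proposition A.2.1]{LZ}. We repeat the argument, since the standing hypotheses of \emph{loc.~cit.}~exclude the surfaces of Theorem \ref{thm:cubic}.

\begin{proposition}\label{prop:suff}
Suppose that $\alpha\ne\beta$ and $\Hf(\QQ,\fg)=0$. Then $\Hf(\QQ,\fg(1))$ is one-dimensional and contains $H^1_{\wB}(\QQ,\fg(1))$. If the latter group is zero, then $A$ is deformable at $p$.
\end{proposition}

\begin{proof}
The subspace $\Hf(\Qp,\fg)$ consists of the classes in $H^1(\Qp,\fp)$ whose image in $H^1(\Qp,\End W_0)$ is unramified. Its dimension is $3+\dim H^0(\Qp,\fg)$, so the Greenberg--Wiles formula gives $\dim\Hf(\QQ,\fg(1))=4-3=1$. The non-trivial character $\psi_2/\psi_1$ has no unramified classes, so $\Hf(\Qp,\fg)\subset H^1(\Qp,\fb)$. Taking orthogonal complements gives the containment.

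If $r_{\fb}=0$, then $R$ is a power series ring in two variables, and so it equals its $2$-dimensional quotient $T$. A tangent vector killed by the weight map has unramified diagonal components in $H^1(\Qp,\End W_0)$. If its component in the line $H^1(\Qp,\psi_1/\psi_2)$ also vanishes, then it lies in $\Hf(\QQ,\fg)=0$. So the differential of the weight map has kernel of dimension at most $1$, and is therefore non-zero.
\end{proof}

\section{Comparison with the eigenvariety}\label{sect:RT}

We now impose the hypotheses of Theorem \ref{thm:RT}.

\subsection{Results in regular weight}
Let $\bar\rho$ be the reduction of $V$. Let $\cR$ be the complete local $\cO$-algebra classifying all triples $(\rho,\chi_1,\chi_2)$ which deform $(\bar\rho,\bar\psi_1,\bar\psi_2)$, with no relation imposed between $\rho$ and the $\chi_i$. It is an algebra over
\[ \Lambda=\cO[[\chi_1(\sigma)-1,\chi_2(\sigma)-1]]. \]
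By \eqref{eq:chars} we may regard $U$ as an open subset of the generic fibre of $\Lambda$. A very regular point of $\cE$ close to $P$ provides an ordinary automorphic lift of $\bar\rho$ of regular weight. Since $p\ge11$, the group $\bar\rho(G_{\QQ(\zeta_p)})$ is adequate \cite[Appendix]{Thorne}. We may therefore use the following known results.

\begin{theorem}\label{thm:inputs}\
\begin{enumerate}[(i)]
\item Let $\rho\colon G_{\QQ,S}\to\GSp_4(\overline\QQ_p)$ be a lift of $\bar\rho$ with multiplier $\cyc^{-1}$, which is crystalline and ordinary with distinct Hodge--Tate weights. Then $\rho$ comes from a cuspidal representation of $\GL_4$ which is unramified and ordinary at $p$.
\item For such a $\rho$, every class in $H^1(G_{\QQ,S},\mathfrak{sp}(\rho))$ which is de Rham at $p$ is zero.
\item Let $B$ be a quotient of $\cR$ which is a domain of characteristic $0$, and suppose that the triple at every $\overline\QQ_p$-point of $B$ has a flag. Then $B$ is finite over $\Lambda$.
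\end{enumerate}
\end{theorem}

Part (i) is Geraghty's lifting theorem, in the form \cite[Theorem 2.4.1]{BLGGT}, and (ii) is due to Allen \cite[Theorem B]{Allen}. Part (iii) follows from Thorne's theorem that ordinary polarised deformation rings are finite over the Iwasawa algebra \cite[Corollary 8.7]{Thorne}. To apply it, one twists by $\cyc^{-1}$ and restricts to a soluble CM field chosen as in the proof of \cite[Theorem 10.2]{Thorne}. We take the local degrees at $p$ to be large, so that the ordinary local condition is exactly the existence of a flag \cite[Proposition 3.14]{Thorne2}. The resulting map from Thorne's ring to $B$ is finite by \cite[Lemma 1.2.3]{BLGGT}, the $\chi_i(u)$ being roots of a characteristic polynomial. His Iwasawa algebra maps into the image of $\Lambda$.

\subsection{Modularity of components}
Definition \ref{def:triple} cuts out a locally closed subscheme $\cY\subset\Spec\cR[1/p]$. The triple $(V,\psi_1,\psi_2)$ is a closed point $x$ of $\cY$, and the completed local ring of $\cY$ at $x$ is $R$, by \cite[\S2.3]{Kisin}.

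\begin{proposition}\label{prop:components}
Let $Z$ be an irreducible component of $\cY$ through $x$, with its reduced structure. Then $R\to\widehat\cO_{Z,x}$ factors through $T$, and $\cY$ is reduced at the generic point of $Z$.
\end{proposition}

\begin{proof}
Let $B$ be the image of $\cR$ in the function field of $Z$. The generic point of $B$ has a flag by Lemma \ref{lem:flag}. Since the flag variety is proper, so does every point. Hence $B$ is finite over $\Lambda$. By Corollary \ref{cor:CM} we have $\dim Z\ge2$, so $\Lambda\to B$ is injective. The affinoid algebra $B_U=B\otimes_\Lambda\cO(U)$ is therefore reduced, and torsion-free over $\cO(U)$. In particular, its points of very regular weight are Zariski-dense.

Let $y$ be such a point. The representation $\rho_y$ is ordinary, with gaps of at least $2$ between its Hodge--Tate weights, so it is crystalline. By Theorem \ref{thm:inputs}(i) it comes from a cuspidal representation of $\GL_4$ whose unitary twist is self-dual. The archimedean parameter is regular of odd weight, so it is not orthogonal. The representation is thus of symplectic type, and descends to a generic cuspidal representation $\pi_y$ of $\GSp_4$ with trivial nebentype \cite{GT}.

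We claim that the conductor of $\pi_y$ divides $N$. Let $\ell\mid N$. The Swan conductor at $\ell$ is constant on $\Spec B[1/p]$. By Lemma \ref{lem:tame}, the $I_\ell$-invariants at the generic point of $B$ have dimension $\dim V^{I_\ell}$, and this dimension can only increase under specialisation. So the conductor of $\rho_y$ divides $N$, and the claim follows from local-global compatibility and the newform theory of \cite{RS}. By (E2), $\pi_y$ gives a point of $\cE_U$.

The characteristic polynomials of Frobenius elements and the formulae \eqref{eq:chars} define a homomorphism $\TT\otimes\cO(U)\to B_U$. We have shown that its specialisation at each $y$ factors through $\cO(\cE_U)$. By density, so does the homomorphism itself. Completing at $x$ gives a map $T\to\widehat\cO_{Z,x}$. Its composite with $R\to T$ is the natural map, since the two agree on the traces of $\rho$ and the values of the $\chi_i$, which topologically generate $R$. This proves the first assertion.

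For the second, choose $y$ as above lying in $Z$. At $y$ we have $\chi_1(\sigma)\ne\chi_2(\sigma)$. So by Lemma \ref{lem:flag}, a tangent vector to the fibre of $\cY$ over $\Lambda$ at $y$ is a deformation of $\rho_y$ with a flag whose characters are constant on inertia. This deformation is an ordinary representation, and hence is de Rham \cite{PR}. It is trivial by Theorem \ref{thm:inputs}(ii), and the $\chi_i$ are then constant as well. Thus the tangent space of $\cY$ at $y$ has dimension at most $2=\dim Z$. So $\cY$ is regular at $y$, and hence at the generic point of $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:RT}}
By Proposition \ref{prop:components}, the kernel of $R\to T$ is nilpotent. Hence $\dim R=2$, and $R$ is Cohen--Macaulay by Corollary \ref{cor:CM}. The scheme $\cY$ is excellent, so the same proposition shows that $R$ is generically reduced. A generically reduced Cohen--Macaulay ring is reduced, and therefore $R\cong T$.

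Parts (1) and (2) now follow from Corollary \ref{cor:CM}, apart from the bound on the degree. Since $T$ is Cohen--Macaulay, it is free over $L[[k_1,k_2]]$, and its rank is the length of $T/(k_1,k_2)$. When $\alpha=\beta$, this quotient has embedding dimension at least $3$, so its length is at least $4$.

The last assertion of the theorem follows from (1), (2) and Proposition \ref{prop:suff}. \qed

\medskip

We note a consequence which was predicted in \cite[\S6 and \S A.4]{LZ}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:RT}, suppose that $A=\Res_{K/\QQ}E$, where $K$ is an imaginary quadratic field in which $p$ splits. Then $\cE$ is not \'etale over weight space at $P$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:singular} we may assume that $\alpha\ne\beta$. We have $\fg=\Ind_K^{\QQ}(\ad^0V_pE)\oplus\mathfrak a$, where $\mathfrak a$ is the sum of the four short root spaces, and $\fb$ respects this decomposition. The intersection $\mathfrak a\cap\fb$ has dimension $2$, while the fixed space of complex conjugation on $\mathfrak a$ has dimension $4-3=1$. By the Greenberg--Wiles formula, the tangent space of $R$ contains a non-zero class with coefficients in $\mathfrak a$. Since $\mathfrak a\cap\fb\subset\fn$, this class does not move the weights.
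\end{proof}

\section{Surfaces attached to cubic fields}\label{sect:cubic}

\subsection{The adjoint representation}
Let $E$, $F$ and $A$ be as in Theorem \ref{thm:cubic}. Write $\Ind_F^{\QQ}1=1\oplus\theta$, where $\theta$ is orthogonal of dimension $2$. Its determinant $\eta$ is the character of a real quadratic field $K$. We have $V=H^1(E)\otimes\theta$, which is absolutely irreducible by Serre's open image theorem.

As $\theta$ is induced from a character of $K$, quadratic base change and automorphic induction show that $V$ comes from a cuspidal representation of $\GL_4$. Since $\bigwedge^2V$ contains $\cyc^{-1}\otimes\Sym^2\theta$, and $\Sym^2\theta=\Ind_F^{\QQ}1$, this representation is of symplectic type. So $A$ is modular. We also have
\[ \fg=\Ind_F^{\QQ}(\ad^0V_pE)\oplus\fs,\qquad \fs=1\otimes\mathfrak{so}(\theta)\cong\eta. \]
The Bloch--Kato Selmer group of the adjoint of a non-CM elliptic curve over a totally real field is zero, by Newton--Thorne \cite[Theorem B]{NT}. That of $\eta$ is zero by the finiteness of class groups. Hence $\Hf(\QQ,\fg)=0$.

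\subsection{Proof of Theorem \ref{thm:cubic}}
We have $W_0=\psi\otimes\theta$, where $\psi$ is the unit-root character of $E$. So $\alpha=\beta$ if and only if $\theta(u)$ is scalar, which happens exactly when $p$ splits completely in $F$. In that case Theorem \ref{thm:singular} applies.

Suppose that $\alpha\ne\beta$. By Proposition \ref{prop:suff}, $\Hf(\QQ,\fg(1))$ is a line. It is therefore spanned by the Kummer class $c\in\Hf(\QQ,\fs(1))$ of a fundamental unit of $K$, and it suffices to show that $c$ has non-zero image in $H^1(\Qp,(\fg/\fn)(1))$.

A unit of infinite order has non-zero $p$-adic logarithm, so $c$ is non-zero in $H^1(\Qp,\fs(1))$. A generator of $\fs$ preserves $W_0$ and acts on it by a non-zero semisimple endomorphism. Hence $\fs$ embeds in $\fp/\fn$. This embedding is split, since $\fp/\fn$ is a quotient of the semisimple $G_p$-module $\End W_0$. So $c$ is non-zero in $H^1(\Qp,(\fp/\fn)(1))$. This group embeds in $H^1(\Qp,(\fg/\fn)(1))$ by the last equality of \eqref{eq:vanish}. \qed

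\section{Counting surfaces with repeated roots}\label{sect:count}

\subsection{Curves over finite fields}
Let $\delta_p$ be the proportion of $f\in\FF_p[x]$ of degree at most $6$ for which $y^2=f(x)$ has genus $2$, and its Jacobian is isogenous over $\FF_p$ to the square of an ordinary elliptic curve.

\begin{proposition}\label{prop:count}
For large $p$ we have $\delta_p\gg 1/(p\log\log p)$.
\end{proposition}

\begin{proof}
For odd $a$ with $1\le a\le\sqrt p$, put $D=a^2-4p$, so that $3p\le|D|\le4p$. We first show that there are $\gg\sqrt p$ values of $a$ for which $D$ is square-free and its class number satisfies
\begin{equation}\label{eq:class}
h(D)\gg\sqrt p/\log\log p.
\end{equation}
For an odd prime $\ell\le p^{1/3}$, the condition $\ell^2\mid D$ confines $a$ to at most two classes modulo $\ell^2$. Since $\sum_{\ell\ge3}2/\ell^2<1/2$, these primes exclude at most half of the values of $a$, with an error $O(p^{1/3})$. If $\ell^2\mid D$ with $\ell>p^{1/3}$, then $a^2+m\ell^2=4p$ for some $m\le4p^{1/3}$. An imaginary quadratic field has $O(1)$ integers of norm $4p$, so this excludes only $O(p^{1/3})$ further values. Finally, by \cite[Proposition 2.2]{GS}, for all but $O(p^{1/4})$ fundamental discriminants with $|D|\le4p$ the value $L(1,\chi_D)$ is asymptotic to its Euler product over the primes $\ell\le(\log 4p)^8$. For those $D$, \eqref{eq:class} follows from Mertens' theorem.

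Fix such an $a$, and let $E/\FF_p$ be an elliptic curve with trace $a$. It is ordinary, and its Frobenius generates the maximal order $\cO_D$. By \cite[Appendix]{Lauter}, principally polarised surfaces over $\FF_p$ isogenous to $E^2$ are equivalent to positive-definite unimodular Hermitian $\cO_D$-lattices of rank $2$. All geometric endomorphisms of these surfaces are defined over $\FF_p$. So an indecomposable lattice gives a geometrically indecomposable polarisation, and hence, by Weil's theorem, the Jacobian of a genus $2$ curve over $\FF_p$ with the same automorphism group.

We count lattices with weight $1/|\mathrm{Aut}|$. By the mass formula \cite{HK}, the genera are indexed by the families of signs $(e_\ell)_{\ell\mid D}$ with product $-1$, and the genus with signs $(e_\ell)$ has mass
\[ \frac{h(D)}{24}\prod_{\ell\mid D}\frac{\ell+e_\ell}{2}. \]
The total mass is therefore $h(D)(|D|-1)/48$. There are $h(D)$ unimodular lattices of rank one, each with two automorphisms, so the decomposable lattices have mass $h(D)^2/8$. Since $h(D)\ll\sqrt p\log p$, the indecomposable lattices have mass $\gg p^{3/2}/\log\log p$.

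Summing over $a$ gives a set of curves of total mass $\gg p^2/\log\log p$. A genus $2$ curve $C$ over $\FF_p$ is defined by exactly $|\GL_2(\FF_p)|/|\mathrm{Aut}\,C|$ of the $p^7$ polynomials $f$. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}
Fix $z\ge11$. The reductions of $f$ modulo the primes $11\le p\le z$ are independent and uniformly distributed. If the reduction modulo $p$ is one of those counted by $\delta_p$, then condition (1) of the theorem holds at $p$. So the set of $f$ satisfying (1) at $n$ or more of these primes has lower density at least the probability of $n$ or more successes in independent trials with probabilities $\delta_p$. The series $\sum_p1/(p\log\log p)$ diverges, so by Proposition \ref{prop:count} this probability tends to $1$ as $z\to\infty$.

The generic curve $y^2=f(x)$ over $\QQ$ has mod $p$ monodromy group $\GSp_4(\FF_p)$. By the quantitative form of Hilbert's irreducibility theorem \cite{Cohen}, condition (2) holds at all the primes $11\le p\le z$ for $f$ outside a set of density zero. For such $f$ the $p$-adic image of Galois contains $\Sp_4(\ZZ_p)$, so $\End_{\overline\QQ}(A_f)=\ZZ$ and $V_p(A_f)$ is absolutely irreducible. Letting $z\to\infty$ gives the first assertion. The second follows from Theorem \ref{thm:singular}. \qed

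\end{document}
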